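\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\def\DD{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\bigskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{A short proof that pentagraphs are three-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pentagraph} is a graph with no cycle of length three or four and no induced cycle of odd
length at least seven. Chudnovsky and Seymour settled a conjecture of Plummer and Zha by showing,
through a decomposition theorem, that pentagraphs are three-colourable. We give a short proof that
needs no decomposition. We show that every non-null pentagraph has a vertex that is not the only
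common vertex of two five-cycles, and that such a vertex can always be coloured last, after an
interchange of two colours on part of the graph.
\end{abstract}

\section{Introduction}

A {\em pentagraph} is a finite simple graph that has no cycle of length three or four, and no
induced cycle of odd length at least seven. The class arose from a conjecture of Robertson about
the Petersen graph (see~\cite{NPRZ}). Plummer and Zha~\cite{PZ} refuted that conjecture, and
conjectured in turn that three colours suffice for the pentagraphs that are 3-connected and
internally 4-connected. Xu, Yu and Zha~\cite{XYZ} showed that four colours suffice for all
pentagraphs, and then Chudnovsky and Seymour~\cite{CS} proved the following, which is the subject
of this note.

\begin{thm}\label{main}
If $G$ is a pentagraph, then $G$ is three-colourable.
\end{thm}

The proof in~\cite{CS}, the only one we know of, shows that a non-bipartite pentagraph with minimum
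degree at least three is the Petersen graph or has one of two kinds of cutset. This requires a
study of the pentagraphs that contain each of four subgraphs of the Petersen graph, an analysis of
the paths attached to a five-cycle in the remaining case, and a recolouring argument for each kind
of cutset.

We replace all of this by the search for a single vertex. A {\em pentagon} is a cycle of length
five. Let us call a vertex $v$ a {\em hinge} if there are two pentagons whose only common vertex
is $v$. Our new ingredient is:

\begin{thm}\label{hinge}
Every non-null pentagraph has a vertex that is not a hinge.
\end{thm}

No earlier result is assumed in what follows, but three ideas are borrowed. Wu, Xu and
Xu~\cite{WXX} showed that a 4-critical pentagraph has no vertex of degree three, by assembling
three Kempe chains into an induced cycle of length nine. Our deduction of \ref{main} from
\ref{hinge} is their argument, with the observation that it works at any vertex that is not a
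hinge. Statement \ref{jump} below is an observation from~\cite{CS} about what are there called
short jumps, and pairs of short jumps with a common end, which we use at the very end, are also
studied there. Finally, choosing a maximal connected set that is far from some configuration is a
standard device, familiar from chordal graphs; see~\cite{ACTV} for related ways of finding special
vertices.

We will use the following facts about a pentagraph, often without comment. They hold because
there are no cycles of length three or four.
\begin{itemize}
\item Two distinct vertices have at most one common neighbour, and adjacent vertices have none.
\item Every pentagon is induced, and a vertex outside a pentagon has at most one neighbour in it.
\item There is no cycle of length seven, induced or not. (Such a cycle would have a chord, and
the chord would lie in a cycle of length three or four.)
\end{itemize}

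\noindent{\bf Proof of \ref{main}, assuming \ref{hinge}.\ \ }
Induced subgraphs of pentagraphs are pentagraphs, so we may use induction on $|V(G)|$. Let $G$ be
non-null, let $v$ be a vertex that is not a hinge, and colour $G\setminus v$ with colours $1,2,3$.
Let $S_i$ be the set of neighbours of $v$ with colour $i$, and for $i\ne j$ let $H_{ij}$ be the
subgraph induced on the vertices with colour $i$ or $j$. If for some $i\neq j$ no path of $H_{ij}$
joins $S_i$ to $S_j$, then we can interchange $i$ and $j$ on the components of $H_{ij}$ that meet
$S_i$, and give $v$ colour $i$.

Suppose then that such a path exists for each of the three pairs of colours, and let
$P_{ij}=P_{ji}$ be a shortest one. It is induced and has odd length, and none of its internal
vertices is adjacent to $v$. So it forms an induced odd cycle with $v$, and hence has length three.

Let $\{i,j,k\}=\{1,2,3\}$. Since $v$ is not a hinge, $P_{ij}$ and $P_{ik}$ have a common vertex
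$u$. If $u$ is adjacent to $v$, then it is an end of both paths. If not, then $u$ is adjacent to
an end of each path, and these ends coincide, because $u,v$ have at most one common neighbour. In
either case the two paths have a common end $a_i$, and it must have colour $i$. Thus we can write
$P_{ij}$ as $a_i\DD b_{ij}\DD b_{ji}\DD a_j$, where $b_{ij}$ has colour $j$ and $a_i$ is the only
common neighbour of $b_{ij}$ and $v$. In particular the six vertices $b_{ij}$ are distinct, and
$$a_1\DD b_{12}\DD b_{21}\DD a_2\DD b_{23}\DD b_{32}\DD a_3\DD b_{31}\DD b_{13}\DD a_1$$
is a cycle of length nine, which must have a chord. The vertices $a_1,a_2,a_3$ are pairwise
nonadjacent and each $b_{ij}$ is adjacent to only one of them, so the chord is incident with none
of $a_1,a_2,a_3$. Its ends are at distance four along the cycle, since $G$ has no cycle of length
three or four. So it is one of $b_{12}b_{32}$, $b_{23}b_{13}$, $b_{31}b_{21}$. But each of these
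pairs consists of two vertices with the same colour, a contradiction.~\bbox

\section{Finding a vertex that is not a hinge}

The {\em interior} of a path is its set of internal vertices. We need one lemma.

\begin{thm}\label{jump}
Let $s,t$ be nonadjacent vertices of a pentagon $C$ in a pentagraph. Let $P$ be an induced path
between $s$ and $t$, such that no internal vertex of $P$ belongs to $C$ or has a neighbour in
$V(C)\setminus\{s,t\}$. Then $P$ has length three.
\end{thm}
\Proof
Let $P$ have length $\ell$. Then $\ell\ge 3$, as no vertex outside $C$ has two neighbours in $C$.
Together with the two paths of $C$ between $s$ and $t$, the path $P$ forms induced cycles of
lengths $\ell+2$ and $\ell+3$. One of these numbers is odd and so equals five; hence
$\ell=3$.~\bbox

Here is \ref{hinge} again, with its proof.

\begin{thm}\label{hinge2}
Every non-null pentagraph has a vertex that is not a hinge.
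\end{thm}
\Proof
Suppose that $G$ is a non-null pentagraph in which every vertex is a hinge. By passing to a
component, we may take $G$ to be connected. Every vertex has degree at least four.

Call a set $A\subseteq V(G)$ {\em remote} if it induces a non-null connected subgraph, and some
pentagon has four vertices that neither belong to $A$ nor have a neighbour in $A$. Remote sets
exist: $G$ has a pentagon and a vertex $a$ outside it, and then $\{a\}$ is remote. Choose a
maximal remote set $A$. Let $N$ be the set of vertices outside $A$ that have a neighbour in $A$,
and let $R=V(G)\setminus (A\cup N)$. There are no edges between $A$ and $R$, and so
$N\ne\emptyset$, since $G$ is connected.

\step{1}{If $Q\subseteq R$ consists of four vertices of a pentagon, then every vertex in $N$ has a
neighbour in $Q$. Consequently no pentagon has all its vertices in $R$.}
If $x\in N$ had no neighbour in $Q$, then $A\cup\{x\}$ would be remote, contrary to the maximality
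of $A$. For the second assertion, any $x\in N$ has at most one neighbour in a pentagon contained in
$R$, and so is nonadjacent to four of its vertices, contrary to the first. Thus (1) holds.

\step{2}{Every vertex in $R$ has a neighbour in $N$.}
Suppose that $v\in R$ has all its neighbours in $R$. Let $D,D'$ be pentagons that meet only in
$v$, say
$$v\DD a_1\DD b_1\DD b_2\DD a_2\DD v\qquad\text{and}\qquad
v\DD a_1'\DD b_1'\DD b_2'\DD a_2'\DD v$$
respectively, and let $B=\{b_1,b_2\}$ and $B'=\{b_1',b_2'\}$. There is no edge between
$D\setminus v$ and $D'\setminus v$. Indeed, each of $a_1,a_2,a_1',a_2'$ has $v$ as its only
neighbour in the other pentagon; and an edge between $B$ and $B'$, say $b_1b_1'$, would give the
cycle $v\DD a_2\DD b_2\DD b_1\DD b_1'\DD b_2'\DD a_2'\DD v$ of length seven.

Since $a_1,a_2,a_1',a_2'\in R$, the sets $B,B'$ are disjoint from $A$, and so both meet $N$,
by (1). Hence there is a path between $B$ and $B'$ with interior in $A$. Let $P$ be a shortest
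such path; by symmetry we may assume that its ends are $b_1,b_1'$. It is induced, and has length
at least two. The vertex $b_2$ is not adjacent to the neighbour of $b_1$ in $P$, as $G$ has no
triangle, and it is not adjacent to any other internal vertex of $P$, as $P$ is shortest. Also
$v,a_1,a_2,a_1'$ have no neighbours in $A$. Therefore $v\DD a_1'\DD b_1'\DD P\DD b_1$ is an
induced path of length at least four, whose internal vertices lie outside $D$ and are nonadjacent
to $a_1,a_2,b_2$. This contradicts \ref{jump}, and so (2) holds.

\bigskip

Since $A$ is remote, there is a pentagon $C=c_1\DD c_2\DD c_3\DD c_4\DD c_5\DD c_1$ with
$c_1,c_2,c_3,c_4\in R$. Then $c_5\notin A$, and $c_5\notin R$ by (1); so $c_5\in N$.

\step{3}{If $z\in N$ is adjacent to $c_2$ or to $c_3$, then $z$ and $c_5$ have a common neighbour
in $A$.}
By symmetry, let $z$ be adjacent to $c_2$. Then $z\notin V(C)$, and $c_2$ is its only neighbour
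in $C$. Since $z,c_5\in N$, there is an induced path $P$ between them with interior in $A$. The
path $c_2\DD z\DD P\DD c_5$ is induced, and its internal vertices lie outside $C$ and are
nonadjacent to $c_1,c_3,c_4$. By \ref{jump} it has length three, so $P$ has length two. Thus (3)
holds.

\bigskip

By (2), there exist $z_2,z_3\in N$ adjacent to $c_2,c_3$ respectively; and by (3), some $w\in A$
is adjacent to both $z_3$ and $c_5$. (See figure~\ref{fig:end}.)

\step{4}{$z_2$ is adjacent to $w$, and is the only neighbour of $c_2$ in $N$.}
Let $z\in N$ be adjacent to $c_2$; so $z\ne z_3,c_5$. By (3), some $w'\in A$ is adjacent to both
$z$ and $c_5$. If $w'\ne w$, then $c_2\DD z\DD w'\DD c_5\DD w\DD z_3\DD c_3\DD c_2$ is a cycle of
length seven. So every neighbour of $c_2$ in $N$ is adjacent to $w$. As $c_2,w$ have at most one
common neighbour, (4) follows.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill=black,inner sep=1.6pt}]
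\node[dot,label=above:$c_5$] (c5) at (0,2) {};
\node[dot,label=left:$c_1$] (c1) at (-2,0.6) {};
\node[dot,label=left:$c_2$] (c2) at (-1.3,-1.6) {};
\node[dot,label=right:$c_3$] (c3) at (1.3,-1.6) {};
\node[dot,label=right:$c_4$] (c4) at (2,0.6) {};
\node[dot,label=right:$w$] (w) at (0,0.6) {};
\node[dot,label=left:$z_2$] (z2) at (-0.65,-0.5) {};
\node[dot,label=right:$z_3$] (z3) at (0.65,-0.5) {};
\node[dot,label=below:$y$] (y) at (0.7,-2.6) {};
\node[dot,label=right:$x$] (x) at (3,-1.7) {};
\draw (c5)--(c1)--(c2)--(c3)--(c4);
\draw (c3)--(z3)--(w);
\draw[line width=1.6pt] (c2)--(y)--(x)--(c4)--(c5)--(w)--(z2)--(c2);
\end{tikzpicture}
\caption{The end of the proof of \ref{hinge2}. Here $w\in A$ and $c_5,x,z_2,z_3\in N$, and the
other vertices are in $R$.}\label{fig:end}
\end{figure}

\bigskip

Now $c_2$ has degree at least four and has no neighbour in $A$. So by (4) it has a neighbour
$y\in R$ different from $c_1,c_3$, and hence outside $C$. By (2), $y$ has a neighbour $x\in N$.
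We have $x\ne c_5$, since $c_2$ is the only neighbour of $y$ in $C$; and $x\ne z_2$, since $G$ has
no triangle. By (1), $x$ is adjacent to one of $c_1,c_2,c_3,c_4$. An edge from $x$ to $c_1$, $c_2$
or $c_3$ would make a cycle of length three or four through $y$, so $x$ is adjacent to $c_4$. But
then
$$c_2\DD y\DD x\DD c_4\DD c_5\DD w\DD z_2\DD c_2$$
is a cycle of length seven. This contradiction completes the proof of \ref{hinge2}, and hence of
\ref{main}.~\bbox

\section{Longer cycles?}

The proof gives a simple polynomial-time algorithm for three-colouring a pentagraph. Hinges can
be recognized by listing the pentagons. Delete vertices one at a time, always choosing one that is
not a hinge of the current graph, and then restore them in the reverse order, each time making the
interchange of two colours described in section~1. On the other hand, we do not recover the
decomposition theorem of~\cite{CS}, which contains more structural information than is needed for
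colouring.

Wu, Xu and Xu~\cite{WXX} conjectured, more generally, that for all $\ell\ge 2$, a graph is
three-colourable if its shortest cycle has length $2\ell+1$ and it has no longer induced odd
cycle. This was proved for $\ell=3$ by Wu, Xu and Xu~\cite{hepta}, for $\ell=4$ by Wang and
Wu~\cite{WW}, and for $\ell\ge5$ by Chen~\cite{Chen}. Our argument relies on the fact that any two
nonadjacent vertices of a pentagon have a common neighbour, and we do not know whether some
analogue of \ref{hinge} yields one short proof for all $\ell$.

\end{document}
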